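# Proper proximality of measured groupoids via a Chebyshev inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández Quero and Toyosawa proved that a countable p.m.p. groupoid $\mathcal G$ with unit space $X$ is properly proximal if and only if its twisted von Neumann algebra is $L^\infty X$-properly proximal relative to $L^\infty X$. We give a short, self-contained proof, based on a Chebyshev inequality for the diagonal of an operator. The proof also works relative to any family of subgroupoids containing $X$.

## 1. Introduction

**Theorem A** ([FT, Theorems 1 and 6.9]). *Let $\mathcal G$ be a countable p.m.p. groupoid with unit space $(X,\mu)$, and let $c\in Z^2(\mathcal G,\mathbb T)$. Then $\mathcal G$ is properly proximal if and only if $L_c\mathcal G$ is $L^\infty X$-properly proximal relative to $L^\infty X$.*

**Previous work.** Proper proximality was introduced for groups by Boutonnet, Ioana and Peterson [BIP]. Ding, Kunnawalkam Elayavalli and Peterson defined it for von Neumann algebras and proved Theorem A for groups with trivial cocycle [DKP, Theorem 6.4]. The general theorem is due to Fernández Quero and Toyosawa [FT]. To my knowledge, theirs is the only previous proof.

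Both papers transfer states along two maps: the inclusion of $L^\infty\mathcal G$ as multiplication operators, and the map $E$ that takes the diagonal of an operator. The main difficulty is to show that $E$ sends relatively compact operators into $c_0(\mathcal G)$. For groups this follows at once from
$$\|E(T)\|_\infty\le \|T\|_{\infty,1}.$$
This inequality fails for groupoids [FT, §6.2], and [FT] instead argues by contradiction through four auxiliary lemmas.

**What is new.** The inequality survives in weak-type form (Lemma 2). One has $|E(T)|\le t$ after discarding a set of ranges and a set of sources, each of measure at most $\|T\|_{\infty,1}/t$. The definition of $c_0(\mathcal G)$ allows exactly such exceptional sets, so the direct argument for groups goes through. We also define the diagonal by compression to bisections, which makes its equivariance immediate for every cocycle.

| Step | In [FT] | Here |
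|---|---|---|
| Construction and equivariance of $E$ | Direct integrals and fibrewise cocycle computations (§2.4) | Translations send bisections to bisections |
| $E$ maps relatively compact operators into $c_0$ | Two lemmas on $c_0$-sets (3.6, 3.7), two on decay of coefficients (6.6, 6.7), and a contradiction argument (6.8) | One Chebyshev inequality and density |
| Commutators with the whole commutant | [DKP, Lemma 6.1], obtained there from Magajna's strong bimodules | The elementary bound (4) |

Several ideas are retained. The two-map scheme comes from [DKP, FT]. The greedy choice of a bisection is the classical maximal matching argument; it appears in [FT, Lemma 3.7], and [FT] also tests operators on bisections. The easy part (a) of Proposition 3 follows [FT, Lemma 6.5].

We use no result on proper proximality or boundary pieces. Besides the construction of $L_c\mathcal G$, we need only the theorems of Lusin–Novikov, Hahn–Banach and Kaplansky, and the fact that $L^\infty$ is maximal abelian on $L^2$. Section 2 recalls the definitions, and Section 3 contains the proof.

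## 2. Definitions

### The groupoid

Let $\mathcal G$ be a standard Borel groupoid with countable-to-one range and source maps $r,s:\mathcal G\to X$. All sets below are Borel. The p.m.p. condition says that
$$\nu(W):=\int_X|W\cap r^{-1}(\omega)|\,d\mu(\omega)=\int_X|W\cap s^{-1}(\omega)|\,d\mu(\omega).$$

A *bisection* is a set on which $r$ and $s$ are injective. Products and inverses of bisections are bisections. By the Lusin–Novikov theorem [K, 18.10], $r$ and $s$ send Borel sets to Borel sets, and there is a partition $\mathcal G=\bigsqcup_{n\ge1}B_n$ into bisections, which we fix. Note that $\mu(r(W)),\mu(s(W))\le\nu(W)$, with equality for bisections.

Put $H=L^2(\mathcal G,\nu)$, and let $D=L^\infty(\mathcal G,\nu)$ act on $H$ by multiplication. The indicator of $W$ is written $p_W$ as an element of $D$ and $\mathbf 1_W$ as a vector. We identify $L^\infty X$ with $A=\{a\circ r:a\in L^\infty X\}\subset D$. For a bisection $B$, set
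$$(L_Bf)(\gamma)=f(B^{-1}\gamma),\qquad (R_Bf)(\gamma)=f(\gamma B),\qquad \partial_Bf=f\cdot R_B1-R_Bf,$$
where the value at an undefined product is $0$.

The space $c_0(\mathcal G)$ consists of the $f\in D$ with the following property. For every $\varepsilon>0$ there are $F\subset\mathcal G$ with $\nu(F)<\infty$ and $Y,Z\subset X$ with $\mu(Y),\mu(Z)<\varepsilon$ such that
$$|f|\le\varepsilon\quad\text{a.e. outside }F\cup r^{-1}(Y)\cup s^{-1}(Z).\tag{1}$$
Put
$$\mathbb S(\mathcal G)=\{f\in D:\partial_Bf\in c_0(\mathcal G)\text{ for every bisection }B\}.$$
A state $\varphi$ on $\mathbb S(\mathcal G)$ is *invariant* if $\varphi(L_Bf)=\varphi(f\,p_{r^{-1}(s(B))})$ for all $f$ and $B$. The groupoid is *properly proximal* if no invariant state is normal on $A$.

### The algebra

As in [FT], the cocycle $c$ is taken to be normalized. The von Neumann algebra $M=L_c\mathcal G$ is generated by $A$ and the operators $u_B$, for bisections $B$, given by
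$$(u_B\xi)(\beta\gamma)=c(\beta,\gamma)\xi(\gamma)\quad(\beta\in B),\qquad u_B\xi=0\text{ outside }B\mathcal G.$$

We recall the standard features of this construction; see [BCDK] or [FT, §2.3]. The vector $\mathbf 1_X$ is a cyclic and separating trace vector. Write $\hat z=z\mathbf 1_X$ and $\|z\|_2=\|\hat z\|$ for $z\in M\cup M'$. We have $M'=JMJ$, where
$$(J\xi)(\gamma)=\overline{c(\gamma^{-1},\gamma)\,\xi(\gamma^{-1})}.$$
In particular, $JAJ=\{a\circ s:a\in L^\infty X\}\subset D$. The Jones projection of $A$ is $e=p_X$. It satisfies $exe=E_A(x)e$ for $x\in M$, where $E_A:M\to A$ is the normal trace-preserving expectation. The basic construction $N=\langle M,e\rangle=(JAJ)'$ contains both $M$ and $D$.

Put $v_B=Ju_BJ$. By the formulas above, $u_B$ and $v_B$ are the partial isometries $L_B$ and $R_B$ of $H$, followed by multiplication by functions of modulus one. Thus, for $f\in D$,
$$\begin{gathered}u_Bf=(L_Bf)u_B,\qquad u_Bfu_B^*=L_Bf,\qquad u_B^*u_B=p_{r^{-1}(s(B))},\\ v_Bf=(R_Bf)v_B,\qquad v_Bfv_B^*=R_Bf.\end{gathered}\tag{2}$$

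The elements $au_B$, with $a\in A$, span a $*$-algebra $M_0$ that generates $M$. So $M_0$ is $\|\cdot\|_2$-dense in $M$. Likewise the elements $bv_B$, with $b\in JAJ$, span a $\|\cdot\|_2$-dense subspace of $M'$. Since $\widehat{au_B}=a\mathbf 1_B$ and $r$ is injective on $B$,
$$|\xi|\le\mathbf 1_B\ \Longrightarrow\ \xi=\hat x\ \text{ for some }x\in M\text{ with }\|x\|\le1.\tag{3}$$

### The boundary

For $T\in\mathbb B(H)$, put
$$\|T\|_{\infty,1}=\sup\{|\langle T\hat x,\hat y\rangle|:x,y\in M,\ \|x\|,\|y\|\le1\}\le\|T\|.$$
The boundary piece $\mathbb X$ of $A$ is the hereditary C\*-subalgebra of $\mathbb B(H)$ generated by $MM'e$. Explicitly, it is the norm-closed span of the operators
$$x_1y_1\,eQe\,x_2y_2\qquad(x_i\in M,\ y_i\in M',\ Q\in\mathbb B(H)).$$
The space $\mathbb K=\mathbb K_A^{\infty,1}(M)$ of *relatively compact operators* is the $\|\cdot\|_{\infty,1}$-closure of $\mathbb X$ in $\mathbb B(H)$.

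(In [FT], $\mathbb K$ is first introduced as the $\|\cdot\|_{\infty,1}$-closure of $\mathcal L^*\mathcal L$, where $\mathcal L$ is the closure of $\mathbb B(H)\mathbb X$ for the norm $\|T\|_{\infty,2}=\sup_{x\in M,\|x\|\le1}\|T\hat x\|$. This is the same space, because $\|S^*T\|_{\infty,1}\le\|S\|_{\infty,2}\|T\|_{\infty,2}$ and $\mathbb X\,\mathbb B(H)\,\mathbb X=\mathbb X$.)

Let $z\in M\cup M'$, and let $x\in M$ be a contraction. Since $z$ acts by left or right multiplication, $z\hat x=\hat w$ for some $w\in M$ with $\|w\|\le\|z\|$ and $\|w\|_2\le\|z\|_2$. Applying this to $z$ and $z^*$ gives
$$\|Tz\|_{\infty,1},\ \|zT\|_{\infty,1}\ \le\ \min\{\|z\|\,\|T\|_{\infty,1},\ \|z\|_2\,\|T\|\}.\tag{4}$$
By the first bound, the self-adjoint space $\mathbb K$ is a bimodule over both $M$ and $M'$. Hence
$$\mathcal S:=\mathbb S_A(M)\cap N=\{T\in N:[T,y]\in\mathbb K\text{ for all }y\in M'\}$$
is an operator system and an $M$-bimodule containing $M$.

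A state $\psi$ on $\mathcal S$ is *$M$-central* if $\psi(xT)=\psi(Tx)$ for all $x\in M$ and $T\in\mathcal S$. The algebra $M$ is *$A$-properly proximal relative to $A$* if no $M$-central state on $\mathcal S$ is normal on $M$.

## 3. The proof

Say that $T\in\mathbb B(H)$ *has diagonal* $f\in D$ if
$$p_C(T-f)p_C=0\quad\text{for every bisection }C.$$
Such an $f$ is unique, since the $B_n$ cover $\mathcal G$. We denote it by $E(T)$. Clearly $E$ is linear and $D$-bimodular on its domain, and it is the identity on $D$.

**Lemma 1.** *Every $T\in N$ has a diagonal. The map $E:N\to D$ is positive and extends $E_A$. For $T\in N$ and every bisection $B$,*
$$E(u_BTu_B^*)=L_BE(T),\qquad E(v_BTv_B^*)=R_BE(T).$$

*Proof.* Let $C$ be a bisection. Since $s$ is injective on $C$, the algebra $JAJ$ acts on $L^2(C)$ as the maximal abelian algebra $L^\infty(C)$. The operator $p_CTp_C$ commutes with it. So $p_CTp_C$ is a function $f_C\in L^\infty(C)$, bounded by $\|T\|$, and positive if $T$ is. Compressing to $C\cap B_n$ shows that $f_C=f_{B_n}$ a.e. there. Hence the function $f$ equal to $f_{B_n}$ on each $B_n$ is the diagonal of $T$.

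Let $w=u_B$ or $w=v_B$. Then $w^*$ maps $L^2(C)$ into $L^2(C')$, where $C'$ is the bisection $B^{-1}C$ or $CB$, respectively. So $p_Cw(T-f)w^*p_C=0$. Thus $wTw^*$ has diagonal $wfw^*$, and (2) gives the two formulas.

Finally, let $x\in M$ and $z=x-E_A(x)$, so that $eze=0$. The operator $v=v_{C^{-1}}$ commutes with $z$, and (2) gives $p_C=vev^*$ and $p_Cv=ve$. Therefore $p_Czp_C=v(eze)v^*=0$, which says that $E(x)=E_A(x)$. ∎

**Lemma 2 (Chebyshev inequality).** *Suppose that $T$ has diagonal $f$, and that $S\in\mathbb B(H)$ satisfies $S=Sp_F$ for some $F\subset\mathcal G$. For every $t>0$ there are $Y,Z\subset X$ such that*
$$\mu(Y)=\mu(Z)\le\frac{\|T-S\|_{\infty,1}}{t}\qquad\text{and}\qquad |f|\le t\ \text{ a.e. outside }F\cup r^{-1}(Y)\cup s^{-1}(Z).$$

*Proof.* Let $W=\{|f|>t\}\setminus F$. Choose a bisection $B\subset W$ greedily: at stage $n$, add all arrows of $W\cap B_n$ that share neither range nor source with an arrow added at an earlier stage. Put $Y=r(B)$ and $Z=s(B)$. Both sets have measure $\nu(B)$, and $W\subset r^{-1}(Y)\cup s^{-1}(Z)$ by construction.

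Let $\xi=\mathbf 1_B$ and $\eta=(f/|f|)\mathbf 1_B$. These vectors are supported on $B$, and $S\xi=0$. By (3),
$$t\,\nu(B)\le\int_B|f|\,d\nu=\langle f\xi,\eta\rangle=\langle(T-S)\xi,\eta\rangle\le\|T-S\|_{\infty,1}.\qquad∎$$

**Proposition 3.**

(a) *$c_0(\mathcal G)\subset\mathbb K$.*

(b) *If $T\in\mathbb K$ has a diagonal, then $E(T)\in c_0(\mathcal G)$.*

*Proof.* (a) Let $f\in c_0(\mathcal G)$ and $\varepsilon>0$, and choose $F,Y,Z$ as in (1). The measure of $F'=F\cap\bigcup_{k>n}B_k$ tends to $0$ as $n\to\infty$. For large $n$ we may therefore replace $F$ by $F\setminus F'$ and $Y$ by $Y\cup r(F')$. Now $F$ is a finite disjoint union of bisections. For each bisection $B$ we have $p_B=u_Beu_B^*$, so $fp_B=p_Bfp_B\in\mathbb X$. Hence $fp_F\in\mathbb X$.

Split $f-fp_F$ into three disjointly supported parts: one supported in $r^{-1}(Y)$, one supported in $s^{-1}(Z)$, and one bounded by $\varepsilon$. The projections $p_{r^{-1}(Y)}\in M$ and $p_{s^{-1}(Z)}\in M'$ have $2$-norm less than $\sqrt\varepsilon$. So (4) gives
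$$\|f-fp_F\|_{\infty,1}\le2\sqrt\varepsilon\,\|f\|+\varepsilon.$$
As $\varepsilon$ is arbitrary, $f\in\mathbb K$.

(b) Let $V$ be the $\|\cdot\|_{\infty,1}$-closure of the linear space
$$\{S\in\mathbb B(H):S=Sp_F\text{ for some }F\text{ with }\nu(F)<\infty\}.$$
Fix $Q\in\mathbb B(H)$. If $x=au_B$ and $y=bv_C$, then $(xy\xi)|_X$ depends only on the restriction of $\xi$ to the bisection $B^{-1}C$. So $Qexy\in V$. By (4), the bilinear map $(x,y)\mapsto Qexy=Qeyx$ is separately continuous from $\|\cdot\|_2$ to $\|\cdot\|_{\infty,1}$. By density, $Qexy\in V$ for all $x\in M$ and $y\in M'$. Hence $\mathbb K\subset V$.

Given $\varepsilon>0$, we can thus choose $S=Sp_F$ with $\nu(F)<\infty$ and $\|T-S\|_{\infty,1}<\varepsilon^2$. Lemma 2 with $t=\varepsilon$ gives (1) for $E(T)$. ∎

**Corollary 4.** *$\mathbb S(\mathcal G)=\mathcal S\cap D=E(\mathcal S)$.*

*Proof.* Let $f\in\mathbb S(\mathcal G)$ and $b\in JAJ$. By (2) and Proposition 3(a),
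$$[f,bv_B]=b(\partial_Bf)v_B\in\mathbb K.$$
By (4), $\|[f,y]\|_{\infty,1}\le2\|f\|\,\|y\|_2$ for $y\in M'$. By density, $[f,y]\in\mathbb K$ for all $y\in M'$. Thus $\mathbb S(\mathcal G)\subset\mathcal S\cap D\subset E(\mathcal S)$.

Conversely, let $T\in\mathcal S$. The operator
$$[T,v_B]v_B^*=T\cdot R_B1-v_BTv_B^*$$
lies in $\mathbb K$, and it has diagonal $\partial_BE(T)$ by Lemma 1. Proposition 3(b) gives $\partial_BE(T)\in c_0(\mathcal G)$ for every $B$. So $E(T)\in\mathbb S(\mathcal G)$. ∎

**Proof of Theorem A.** Let $\psi$ be an $M$-central state on $\mathcal S$ that is normal on $M$. Its restriction to $\mathbb S(\mathcal G)$ is normal on $A$. It is also invariant, since by (2)
$$\psi(L_Bf)=\psi(u_Bfu_B^*)=\psi(fu_B^*u_B)=\psi(f\,p_{r^{-1}(s(B))}).$$

Conversely, let $\varphi$ be an invariant state on $\mathbb S(\mathcal G)$ that is normal on $A$. By Corollary 4, $\psi=\varphi\circ E$ is a state on $\mathcal S$. Its restriction to $M$ is $\varphi\circ E_A$, which is normal. It is $A$-central because $E$ is $D$-bimodular and $D$ is abelian.

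Let $u=u_B$ and $T\in\mathcal S$. Using that $uu^*\in A$, then Lemma 1, and then the invariance of $\varphi$, we get
$$\psi(uT)=\psi(uTuu^*)=\varphi\big(L_BE(Tu)\big)=\varphi\big(E(Tu)\,u^*u\big)=\psi(Tu).$$
So $\psi$ is $M_0$-central.

Extend $\psi$ to a state on $\mathbb B(H)$. Given $x\in M$, Kaplansky's theorem provides a bounded net $x_i\in M_0$ such that $z_i=x-x_i\to0$ $*$-strongly. By the Cauchy–Schwarz inequality and normality on $M$,
$$|\psi([x,T])|=|\psi([z_i,T])|\le\|T\|\big(\psi(z_iz_i^*)^{1/2}+\psi(z_i^*z_i)^{1/2}\big)\longrightarrow0.$$
Hence $\psi$ is $M$-central on $\mathcal S$. ∎

## 4. The relative version

The same proof gives an extension that is not stated in [FT]. For groups with trivial cocycle it is in [DKP].

Let $(\mathcal H_i)$ be a nonempty family of Borel subgroupoids containing $X$. The subalgebra $L_c\mathcal H_i\subset M$ has Jones projection $e_i=p_{\mathcal H_i}$. Call a set *small* if it is contained in a finite union of sets $B\mathcal H_iC$, with $B$ and $C$ bisections. Make two changes to Section 2:

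- In (1), require $F$ to be small instead of having finite measure. This defines proper proximality of $\mathcal G$ *relative to* $(\mathcal H_i)$.
- In the description of $\mathbb X$, replace $eQe$ by $e_iQe_j$, and keep $N=(JAJ)'$. This defines $A$-proper proximality of $M$ *relative to* $(L_c\mathcal H_i)$.

**Theorem B.** *The groupoid $\mathcal G$ is properly proximal relative to $(\mathcal H_i)$ if and only if $L_c\mathcal G$ is $A$-properly proximal relative to $(L_c\mathcal H_i)$.*

*Proof.* The space $\mathbb K$ is still a self-adjoint bimodule over $M$ and $M'$, so only Proposition 3 needs checking.

For (a), note that $p_{B\mathcal H_iC}=we_iw^*$, where $w=u_Bv_{C^{-1}}$. So if $F\subset B\mathcal H_iC$, then
$$fp_F=we_i(w^*fp_Fw)e_iw^*\in\mathbb X.$$
Every small set is a finite disjoint union of such sets. Hence $fp_F\in\mathbb X$ for all small $F$. The estimate for $f-fp_F$ is unchanged.

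For (b), define $V$ using small sets. If $x=au_B$ and $y=bv_C$, then $(xy\xi)|_{\mathcal H_i}$ depends only on the restriction of $\xi$ to the small set $B^{-1}\mathcal H_iC$. As before, $\mathbb K\subset V$. Lemma 2 places no condition on $F$, so it applies unchanged. ∎
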